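\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\dif}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\bn}{\mathbf n}
\newcommand{\bx}{\mathbf x}
\newcommand{\bM}{\mathbf M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\intpos}{\int_0^\infty}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\title{A sampling formula for splitting trees\\ with neutral mutations at birth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a splitting tree, individuals have i.i.d.\ lifetimes and reproduce at a constant rate. We let each newborn receive a new neutral allele with probability $p$, and we study the joint law of the whole frequency spectrum, for an arbitrary lifetime distribution.

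We first characterize this law at every time by two delay equations, which we solve for the Yule process. We then prove a counterpart of Ewens' sampling formula for growing populations: the probability of the observed spectrum is asymptotically equivalent to a weighted Ewens product times an explicit Gaussian factor. This holds in every regime for the alleles of bounded age, and for all alleles when clones are critical or subcritical.

This threshold is sharp. When clones are supercritical, the Ewens product still gives the probability of the spectrum up to a power of the population size, but the true law is asymptotically singular to every law of product form.
\end{abstract}

\section{Introduction}
We study a population whose members live for i.i.d.\ lengths of time and have children one at a time, at a constant rate $b$. With probability $p$ a child receives an allele never seen before; otherwise she keeps the allele of her mother. Alleles have no effect on births and deaths. The genealogy is a \emph{splitting tree} \cite{GK,L10}. We suppose that the mean number $m$ of children exceeds $1$, so that the population size $\Xi(t)$ grows like $e^{\eta t}$, for some $\eta>0$, when the population survives.

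The allelic partition at time $t$ is summarized by the \emph{frequency spectrum} $(M_t^{i,a},i\geq1)$, where $M_t^{i,a}$ counts the alleles of age at most $a$ that have $i$ living carriers. For a sample from a stationary population of constant size, Ewens \cite{Ewens} showed that a spectrum $(n_i)$ has a probability proportional to $\prod_i(\theta/i)^{n_i}/n_i!$. This formula provides the likelihood of allelic data. For the present model, Richard \cite{R14} found the mean of the spectrum and its almost sure limit, and noted that the joint law was out of reach. The same limitation is stated in \cite{CLR}.

We obtain this joint law. Theorem \ref{exact} gives its generating function at any time. Our main result, Theorem \ref{main}, says that with probability tending to $1$ given survival, the spectrum $\bn=(n_i)$ that is actually observed has probability
$$(1+o(1))\ \frac{k!\,W(t)^k}{(1+cW(t))^{k+1}}\ \prod_{i\geq1}\frac1{n_i!}\left(\frac{\theta w_i}{i}\right)^{n_i}\ \frac{\exp\left(\frac12\langle y,T(I+T)^{-1}y\rangle\right)}{\sqrt{\det(I+T)}}.$$
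Here $k=\sum n_i$, $\theta=p/(1-p)$, $W$ is the scale function of the tree and $y$ is the centered and normalized spectrum. The constants $c,w_i$ and the operator $T$ are explicit and do not depend on $t$. All family sizes enter the formula, up to the largest one, and nothing is assumed about the lifetimes beyond $m>1$.

The formula holds when $a<\infty$ or $(1-p)m\leq1$. Theorem \ref{super} treats the remaining case. There we determine the probability only up to a factor $\Xi(t)^{O(1)}$, and we prove that no product formula can be correct up to bounded factors. In particular, \emph{the law of the full allelic partition is contiguous to a law of Ewens' product form if and only if $(1-p)m\leq1$.}
\medskip

Earlier work on growing populations mostly concerns moments and weak limits. Laws of large numbers for the spectrum are due to Griffiths and Pakes \cite{GP}, Pakes \cite{Pakes} and Ta\"ib \cite{Taib}. For splitting trees in which mutations occur during life, Champagnat and Lambert treat the mean spectrum \cite{CL1} and the largest families \cite{CL2}, Champagnat and Henry \cite{CH} give recursions for the moments, and Henry \cite{H2} proves central limit theorems when clones are subcritical. Iksanov, Kolesko and Meiners \cite{IKM} prove a general central limit theorem for branching processes counted by characteristics, and Ahmed, Foo and Leder \cite{AFL} prove one in $\ell^p$ for the spectrum of a two-type model. Such results do not give the probability of an individual spectrum. In applications, the likelihood of birth--death--mutation models has been approached by simulation \cite{TFLS}.

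Exact laws are known in other settings. Bertoin \cite{Bertoin} describes the allelic partition of all the individuals ever born in a critical or subcritical Galton--Watson tree. Griffiths and Lessard \cite{GL} extend Ewens' formula to coalescents with variable population size, in terms of an expectation over the coalescence times.
\medskip

Section \ref{prel} presents the model and some moment computations. The exact law is found in Section \ref{sec_exact} and the sampling formula in Section \ref{sec_main}. Section \ref{sec_super} deals with supercritical clones. Two estimates on scale functions are proved in the appendix.

\section{Preliminaries}\label{prel}
\subsection{The model}
We keep most of the notation of \cite{R14}. The population starts with one newborn at time $0$. Lifetimes have law $\Lambda/b$, where $\Lambda$ is a measure of mass $b$ on $(0,\infty]$, and we put $\bar\Lambda(x):=\Lambda((x,\infty])$ and $m:=\int r\Lambda(\dif r)\in(1,\infty]$. Population sizes are right-continuous. We fix $p\in(0,1)$ and set
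$$q:=1-p,\qquad\theta:=p/q.$$
We also fix $a\in(0,\infty]$ and write $M_t^i:=M_t^{i,a}$ and $\bM_t:=(M_t^i,i\geq1)$. The choice $a=\infty$ counts every allele. A \emph{family} is the set of living carriers of an allele.

We write $f\star g(x)=\int_0^xf(x-y)g(y)\dif y$ and $f\star\Lambda(x)=\int_{(0,x]}f(x-r)\Lambda(\dif r)$. The $i$-th unit sequence is $e_i$. Constants $C$ may change from line to line and may depend on $\Lambda,p,a$.

\subsection{Basic properties of the process $\Xi$}
Let $\psi(\lambda):=\lambda-\int(1-e^{-\lambda r})\Lambda(\dif r)$ and let $\eta>0$ be its largest root. The \emph{scale function} $W$ has Laplace transform $1/\psi$. It satisfies $W(0)=1$, and its right derivative is $W'=bW-W\star\Lambda$. By results of Lambert \cite{L10} and Nerman \cite{Nerman}, collected in \cite[Section 2]{R14},
\begin{equation}\label{marg}
\p(\Xi(t)=n)=\frac{W'(t)}{bW(t)^2}\Big(1-\frac1{W(t)}\Big)^{n-1}\quad(n\geq1),\qquad\E\,\Xi(t)=\frac{W'(t)}b,
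\end{equation}
and $\cE_t:=e^{-\eta t}\Xi(t)$ converges a.s.\ to a limit $\cE$. This limit is positive on the survival event, which has probability $\eta/b$. For $x\in\mathbb R$ we set
$$u(x):=\frac{e^{\eta x}}{\psi'(\eta)}-W(x)\1{x\geq0},\qquad\dot u(x):=\frac{\eta e^{\eta x}}{\psi'(\eta)}-W'(x)\1{x\geq0}.$$

\subsection{The clonal process}
Let $Z(x)$ be the number of carriers of the ancestral allele at time $x$. It is the size of a splitting tree with lifespan measure $q\Lambda$, and it dies out a.s.\ when $qm\leq1$. Let $\psi_c(\lambda)=p\lambda+q\psi(\lambda)$, $\eta_c$ and $W_c$ be the objects attached to this tree. We have $0<W_c'\leq bqW_c$ and, by Laplace transforms,
\begin{equation}\label{ident}
W=W_c+pW'\star W_c=W_c+\theta W\star W_c',\qquad\intpos\eta e^{-\eta x}W_c(x)\dif x=\frac1p.
\end{equation}
The next lemma is proved in the appendix. The bound on $u$ also follows from \cite{H1}.

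\begin{lem}\label{scale}
We have $|u(x)|+|\dot u(x)|\leq C\min(1,e^{\eta x})$. If $qm\leq1$, then $W_c'$ is bounded. If $qm>1$, then $0<\eta_c<\eta$ and $W_c(x)\asymp e^{\eta_cx}$.
\end{lem}

We can therefore fix $\eta'\in(\eta/2,\eta)$ such that $(1+x)^2W_c(x)\leq Ce^{\eta'x}$. Put $B:=1-1/W_c$, and let $\varrho$ be the law of $\min(\mathsf e,a)$, where $\mathsf e$ is exponential with parameter $\eta$. Using \eqref{marg} for $Z$, we define for $i\geq1$
\begin{equation}\label{gi}
\begin{gathered}
g_i(x):=bp\,\p(Z(x)=i)\1{x\leq a}=\theta B(x)^{i-1}B'(x)\1{x\leq a},\\
w_i:=\int B^i\dif\varrho,\qquad c_i:=\intpos e^{-\eta x}g_i(x)\dif x=\frac{\theta w_i}i,\qquad c:=\sum_ic_i<\infty.
\end{gathered}
\end{equation}

Our explicit computations rest on the fact that the size of a clone, given that it is positive, stays geometric under any exponential weighting of its past.

\begin{lem}\label{tilt}
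Let $h$ be a locally bounded complex function with $\operatorname{Re}h\leq0$, and let $X,Y$ solve
$$X=W_c-W_c\star(hX),\qquad Y=W_c-1-W_c\star(hY).$$
For $|\xi|\leq1$, the functions $G(x):=\E[\xi^{Z(x)}e^{Z\star h(x)}]$ and $V:=X-\xi Y$ satisfy
\begin{equation}\label{VG}
V(x)=\exp\int_0^x(bq-h-bqG),\qquad bGV=\xi\bar\Lambda+V\star\Lambda.
\end{equation}
In particular $|Y|<|X|$.
\end{lem}

\begin{proof}
Take the first formula as the definition of $V$. The founder has clonal children at rate $bq$ during her lifetime $\zeta$. Hence $G(x)=\E[\xi^{\1{\zeta>x}}V((x-\zeta)^+)]/V(x)$, which is the second formula. It follows that
\begin{equation}\label{Vprime}
V'=(bq-h)V-q(\xi\bar\Lambda+V\star\Lambda).
\end{equation}
Thus $V_1:=V-\xi$ solves $V_1'=bqV_1-qV_1\star\Lambda-hV$ with $V_1(0)=1-\xi$. By variation of constants,
\begin{equation}\label{Volt}
V=\xi+(1-\xi)W_c-W_c\star(hV).
\end{equation}
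The only locally bounded solution of this linear equation is $X-\xi Y$. Finally $|Y|<|X|$ because $V$ does not vanish for any $|\xi|\leq1$.
\end{proof}

\begin{cor}
Let $h$ be real and locally bounded, $\kappa\in\mathbb R$ and $r:=\kappa W_c+W_c\star h$. Then, with the right-hand sides evaluated at $x$,
\begin{align}
bq\int_0^x\E\big[(\kappa Z(s)+Z\star h(s))^2\big]\dif s&=r^2-\kappa^2W_c-2W_c\star(hr),\label{mom2}\\
bq\int_0^x\E\big[Z\star h(s);Z(s)=i\big]\dif s&=B^{i-1}\Big(\frac{W_c\star h}{W_c}-\frac{W_c\star(W_ch)}{W_c^2}\Big),\quad i\geq1.\label{mom1}
\end{align}
\end{cor}

\begin{proof}
Replace $h$ by $\eps h$, with $\eps$ purely imaginary. We may expand in $\eps$ because $Z$ is dominated by a Yule process. For $\xi=e^{\eps\kappa}$, \eqref{Volt} gives
$$V/\xi=1-\eps r+\eps^2\big(\kappa^2W_c/2+W_c\star(hr)\big)+O(\eps^3).$$
The coefficient of $\eps^2$ in $\log V$, compared with \eqref{VG}, gives \eqref{mom2}. For general $\xi$, the coefficient of $\xi^i$ in $-\log V$ gives
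$$bq\int_0^x\E[e^{\eps Z\star h(s)};Z(s)=i]\dif s=(Y/X)^i/i.$$
The derivative of this identity at $\eps=0$ is \eqref{mom1}.
\end{proof}

\subsection{The point process of alleles}
Let $0=\tau_0<\tau_1<\cdots$ be the times at which alleles appear, and let $Z_0,Z_1,\dots$ be their clonal processes. Then $\Xi(s)=\sum_{\tau_j\leq s}Z_j(s-\tau_j)$. Let $\cG_s$ be generated by the pairs $(\tau_j,Z_j)$ with $\tau_j\leq s$; note that it contains the entire future of these clones. In this filtration, the point process $\cN:=\sum_{j\geq1}\delta_{(\tau_j,Z_j)}$ has intensity
$$\Xi(\tau-)\,\mu(\dif\tau,\dif z),\qquad\text{where }\mu(\dif\tau,\dif z):=bp\,\dif\tau\,\p(Z\in\dif z).$$
Let $\tilde\cN$ be the compensated process. For a characteristic $f(x,z)$, which is a function of an age and a path, put
$$S_t^f:=\sum_{\tau_j\leq t}f(t-\tau_j,Z_j),\qquad h^f(x):=bp\,\E S_x^f,\qquad Af(x,z):=f(x,z)+z\star h^f(x).$$
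Every mutant child starts an independent copy of the whole process. Hence, for $s\leq t$,
$$\E[S_t^f|\cG_s]=\sum_{\tau_j\leq s}Af(t-\tau_j,Z_j)-\int_0^s\Xi(\tau)h^f(t-\tau)\dif\tau.$$
The case $s=0$ shows that $bp\,\E Af(x,Z)=h^f(x)$. Therefore
\begin{equation}\label{mart}
\E[S_t^f|\cG_s]=Af(t,Z_0)+\int_{\tau\leq s}Af(t-\tau,z)\,\tilde\cN(\dif\tau,\dif z).
\end{equation}
Decompositions of this type underlie the central limit theorem of \cite{IKM}.

We mostly use $f(x,z)=\kappa z(x)+\phi(z(x))\1{x\leq a}$, where $\phi$ is bounded and $\phi(0)=0$. Then $S_t^f=\kappa\Xi(t)+\sum\phi(i)M_t^i$. With $g_\phi:=\sum\phi(i)g_i$, \eqref{marg} gives
\begin{equation}\label{hf}
h^f=\kappa pW'+g_\phi+pW'\star g_\phi.
\end{equation}
We call such an $f$ \emph{centered} if $\kappa+\sum c_i\phi(i)=0$.

\begin{lem}\label{L2}
If $f$ is centered, then $\E[Af(x,Z)^2]\leq C_fe^{\eta'x}$ and
\begin{equation}\label{cond}
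\big\|\E[S_t^f|\cG_{t-L}]\big\|_2^2\leq C_f\,e^{\eta t}e^{-(\eta-\eta')L},\qquad0\leq L\leq t.
\end{equation}
Moreover,
\begin{equation}\label{incr}
\|\cE_t-\cE_s\|_2\leq Ce^{-\eta s/2},\qquad0\leq s\leq t.
\end{equation}
\end{lem}

\begin{proof}
Use \eqref{mom2} with $h=h^f$. By \eqref{ident}, \eqref{hf} and the centering,
$$r(x)=\kappa W(x)+W\star g_\phi(x)=-\kappa u(x)-\intpos u(x-y)g_\phi(y)\dif y.$$
The exponential terms cancel in the same way in $r'$ and in $h^f$. By Lemma \ref{scale}, all three functions are $O(1+x)$. Differentiating \eqref{mom2} then gives $\E[Af(x,Z)^2]\leq C_f(1+x)^2W_c(x)$, and \eqref{cond} follows from \eqref{mart}.

For \eqref{incr}, note that \eqref{mart} also holds for $p=1$, in which case $Z=\mathbf 1_{[0,\zeta)}$. Take $l\in[0,1]$ and $f(x,z)=z(x)-e^{\eta l}z(x-l)\1{x\geq l}$. Then $h^f(x)=e^{\eta l}\dot u(x-l)-\dot u(x)$ is bounded, so $|Af|\leq C(1+x)$. This gives $\|\Xi(t)-e^{\eta l}\Xi(t-l)\|_2\leq Ce^{\eta t/2}$ uniformly in $l$. We conclude by summing over consecutive intervals of length at most $1$.
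\end{proof}

For centered $f$ and $f'$ we can thus define
$$\sigma(f,f'):=bp\intpos e^{-\eta x}\,\E[Af(x,Z)Af'(x,Z)]\dif x.$$

\section{Exact law of the frequency spectrum}\label{sec_exact}
Let $(s_i,i\geq1)$ be complex numbers with $|s_i|\leq1$. For $|y|<1$, put $\mathfrak s_x(y):=\sum_is_iy^{i-1}$ if $x\leq a$, and $\mathfrak s_x(y):=1/(1-y)$ if $x>a$. Although the spectrum has infinitely many coordinates, two scalar equations determine its law.

\begin{thm}\label{exact}
The system
\begin{equation}\label{system}
\begin{cases}
X'=bX-X\star\Lambda-\theta\,\mathfrak s_x(H)\,XH',&X(0)=1,\\
XH'=q\big(\bar\Lambda+H\cdot(X\star\Lambda)-(HX)\star\Lambda\big),&H(0)=0,
\end{cases}
\end{equation}
has a unique locally Lipschitz solution with $X\neq0$ and $|H|<1$. With $H'(t)$ given by the second equation, we have for every $t\geq0$
\begin{equation}\label{gf}
\E\Big[\prod_{i\geq1}s_i^{M_t^i}\Big]=\frac{X\star\Lambda(t)}{bX(t)}+\frac{\mathfrak s_t(H(t))H'(t)}{bq}.
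\end{equation}
\end{thm}

When all the $s_i$ equal $1$, the solution is $X=W_c$, $H=B$.

\begin{proof}
Let $F(t)$ be the left-hand side of \eqref{gf}, and $h:=bp(F-1)$. Given $Z$, the ancestral clone has mutant children at rate $bpZ$. Hence $F(x)=\E[s_{Z(x)}e^{Z\star h(x)}]$, where $s_{Z(x)}$ is read as $1$ if $Z(x)=0$ or $x>a$.

Apply Lemma \ref{tilt} to $h$ and set $H:=Y/X$. Separating the powers of $\xi$ in \eqref{Vprime}, we get
$$X'=(bq-h)X-qX\star\Lambda,\qquad Y'=(bq-h)Y+q\bar\Lambda-qY\star\Lambda.$$
Since $XH'=Y'-HX'$, the second equation of \eqref{system} follows. The second formula of \eqref{VG} now reads
$$bG=\frac{X\star\Lambda}X+\frac{\xi H'}{q(1-\xi H)}.$$
Expanding in $\xi$ and replacing $\xi^i$ by $s_i$ (by $1$ if $x>a$) gives \eqref{gf}. Inserting the resulting value of $h$ in the equation for $X'$ gives the first equation of \eqref{system}. Uniqueness follows from Gronwall's lemma, because $(X',H')$ is a locally Lipschitz functional of the past of $(X,H)$ while $X\neq0$ and $|H|<1$.
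\end{proof}

For immortal individuals, the partition given the population size is that of Simon's model \cite{Simon}, and the system can be solved.

\begin{cor}
Let $\Lambda=b\delta_\infty$ and $a=\infty$. Let $\bn$ be the spectrum of a partition of $n$ into families of sizes $\ell_1,\dots,\ell_k$. Then
\begin{multline*}
\p(\bM_t=\bn\,|\,\Xi(t)=n)\\=\frac{p^{k-1}q^{n-k}}{\prod_ii^{n_i}n_i!}\sum_{j=1}^k\ell_j\sum_{\mathcal P}(-1)^{k-1-|\mathcal P|}\frac{(n+|\mathcal P|-1)!}{(n-1)!}\prod_{J\in\mathcal P}\frac1{1+\sum_{l\in J}\ell_l},
\end{multline*}
where $\mathcal P$ ranges over the set partitions of $\{1,\dots,k\}\setminus\{j\}$.
\end{cor}

\begin{proof}
Let $U(y):=\sum s_iy^i/i$ and $\Psi(y):=\int_0^ye^{-\theta U}$. The system gives $X=e^{bx-\theta U(H)}$ and $XH'=bq$, so that $\Psi(H(t))=q(1-e^{-bt})$. The right-hand side of \eqref{gf} is $(U\circ H)'(t)/(bq)$. By Lagrange inversion it equals
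$$\sum_{n\geq1}e^{-bt}(1-e^{-bt})^{n-1}q^{n-1}\,[y^{n-1}]\,U'(y)\big(y/\Psi(y)\big)^n.$$
The $n$-th term contains exactly the monomials $\prod s_i^{n_i}$ with $\sum in_i=n$. Hence the required probability is $q^{n-1}$ times the coefficient of $\prod s_i^{n_i}$ in $(\sum s_i)\Psi(1)^{-n}$. At $s=0$, the derivative of $\Psi(1)$ with respect to the variables $s_{\ell_l}$, $l\in J$, is $\prod_J(-\theta/\ell_l)/(1+\sum_J\ell_l)$. Fa\`a di Bruno's formula gives the result.
\end{proof}

\section{The sampling formula}\label{sec_main}
\subsection{Main result}
Let $P_t$ be the law of $\bM_t$ given $\Xi(t)>0$. For a finitely supported sequence $\bn$ with $k=\sum n_i$, set
\begin{equation}\label{Q}
Q_t(\bn):=\frac{k!\,W(t)^k}{(1+cW(t))^{k+1}}\prod_{i\geq1}\frac1{n_i!}\Big(\frac{\theta w_i}i\Big)^{n_i}.
\end{equation}
Under $Q_t$, the number $k$ of alleles is geometric with mean $cW(t)$, and the family sizes are i.i.d.\ with law $\pi_i:=c_i/c$. Equivalently, given a standard exponential variable $\mathsf E$, the $n_i$ are independent Poisson variables with means $c_iW(t)\mathsf E$.

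In the tree, families are not independent, since they give birth to one another. To describe the correction, put
\begin{gather*}
r_j(x):=-\intpos u(x-y)g_j(y)\dif y,\qquad h_j:=qg_j+pr_j',\qquad D_j:=\frac{r_j}{W_c}-\frac{W_c\star(W_ch_j)}{W_c^2},\\
\gamma_{ij}:=\theta\int B^{i-1}D_j\dif\varrho-\intpos e^{-\eta x}g_i(x)r_j(x)\dif x,\qquad\Gamma_{ij}:=\gamma_{ij}+\gamma_{ji}.
\end{gather*}
Note that $h_j(x)=g_j(x)-p\int\dot u(x-y)g_j(y)\dif y$. By Lemma \ref{scale}, $\sum_j(|r_j|+|h_j|)\leq C(1+x)$, and so $\sum_{i,j}|\Gamma_{ij}|<\infty$.

Let $\cH$ be the space of $\phi\in\ell^2(\pi)$ such that $\sum\pi_i\phi(i)=0$, with the scalar product of $\ell^2(\pi)$. We extend its elements by $\phi(0)=0$. For bounded $\phi,\phi'\in\cH$ we set
\begin{equation}\label{T}
\langle\phi,T\phi'\rangle:=\frac1c\sum_{i,j}\Gamma_{ij}\phi(i)\phi'(j).
\end{equation}
With a spectrum $\bn$ we associate $y\in\cH$, defined by $y(i):=(n_i-k\pi_i)/(\pi_i\sqrt k)$, and $y:=0$ if $k=0$.

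\begin{thm}\label{main}
Suppose that $a<\infty$ or $(1-p)m\leq1$. Then \eqref{T} defines a trace class operator $T$ on $\cH$, and $I+T$ is positive and invertible. Put
$$\cR(\bn):=\det(I+T)^{-1/2}\exp\Big(\frac12\langle y,T(I+T)^{-1}y\rangle\Big).$$
As $t\to\infty$, the laws $P_t$ and $Q_t$ are mutually contiguous, and for every $\eps>0$,
$$P_t\left(\left\{\bn:\ \left|\frac{P_t(\bn)}{Q_t(\bn)\cR(\bn)}-1\right|>\eps\right\}\right)\longrightarrow0.$$
\end{thm}

Mutual contiguity means that $P_t(A_t)\to0$ if and only if $Q_t(A_t)\to0$. Thus any property that holds with high probability for independent family sizes also holds for the tree. For large families, even the correction $\cR$ disappears.

\begin{cor}\label{large}
Under the same assumption, for any $d_t\to\infty$, the total variation distance between the laws of $(n_i,i\geq d_t)$ under $P_t$ and under $Q_t$ tends to $0$. In particular,
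$$\sup_{d\geq1}\left|P_t(n_i=0\text{ for all }i\geq d)-\frac1{1+W(t)\sum_{i\geq d}c_i}\right|\longrightarrow0.$$
\end{cor}

Limit laws for the largest families were studied in \cite{CL2,CLR}. The corollary holds in total variation and needs no moment assumption. For Ewens' formula, by contrast, it is the small families that are asymptotically Poisson \cite{ABT}.

The proof treats small and large families separately. Let $\cL_t:=P_t/Q_t$. For $d\geq2$, let $P_t^d$ and $Q_t^d$ be the laws of
$$\bx:=\Big(n_1,\dots,n_{d-1},\sum_{i\geq d}n_i\Big)$$
under $P_t$ and $Q_t$, and let $\cL_t^d:=P_t^d(\bx)/Q_t^d(\bx)$. Let $\cH_d$ be the space of functions of $\cH$ that are constant on $\{i\geq d\}$. In every regime, \eqref{T} defines an operator $T_d$ on $\cH_d$, which we extend by $0$ on $\cH_d^\perp$. The projection $y_d$ of $y$ on $\cH_d$ depends only on $\bx$. We define $\cR_d(\bx)$ like $\cR$, with $T_d$ in place of $T$.

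\subsection{Small families}
The results of this paragraph hold for all values of $a$ and $p$. We begin with the meaning of $T$.

\begin{lem}\label{cov}
Let $\phi\in\cH$ be bounded, $f(x,z):=\phi(z(x))\1{x\leq a}$ and $r:=\sum\phi(j)r_j$. Then $\sigma(f,f)=c\,\langle\phi,(I+T)\phi\rangle$, and
\begin{equation}\label{V2}
bp\intpos e^{-\eta x}\,\E[(Z\star h^f(x))^2]\dif x=-2\intpos e^{-\eta x}g_\phi(x)r(x)\dif x.
\end{equation}
\end{lem}

\begin{proof}
As $f$ is centered, $r=W\star g_\phi$ and $r(0)=0$. By \eqref{hf} and \eqref{ident}, $h^f=qg_\phi+pr'$ and $W_c\star h^f=r$. Integrate \eqref{mom2}, with $\kappa=0$, against $\eta e^{-\eta x}$. By \eqref{ident} and an integration by parts,
$$bq\intpos e^{-\eta x}\,\E[(Z\star h^f(x))^2]\dif x=2\intpos e^{-\eta x}\,r\,(r'-h^f/p)\dif x.$$
Since $r'-h^f/p=-g_\phi/\theta$, this is \eqref{V2}. Integrating \eqref{mom1} against $\varrho$ gives
$$bp\int_0^ae^{-\eta x}\,\E[\phi(Z(x))\,Z\star h^f(x)]\dif x=\theta\sum_{i,j}\phi(i)\phi(j)\int B^{i-1}D_j\dif\varrho.$$
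Finally $bp\int e^{-\eta x}\E[f(x,Z)^2]\dif x=c\|\phi\|^2$. It remains to expand $(Af)^2$.
\end{proof}

For $k=\sum x_i\geq1$, put
$$\Phi_t(\bx):=\frac{e^{-k/(cW(t))}}{cW(t)}\ C_d\,k^{-(d-1)/2}e^{-\|y_d\|^2/2},$$
and $\Phi_t(0):=0$. Here $C_d$ is the constant of the local limit theorem for the multinomial law. That theorem gives $\sum_\bx|Q_t^d(\bx)-\Phi_t(\bx)|\to0$.

\begin{prop}\label{LLT}
For every $d\geq2$, $I+T_d$ is positive definite and
$$\sum_\bx\big|P_t^d(\bx)-\Phi_t(\bx)\cR_d(\bx)\big|\underset{t\to\infty}\longrightarrow0.$$
Consequently, under both $P_t$ and $Q_t$, $y_d$ is tight and $\cL_t^d/\cR_d\to1$ in probability.
\end{prop}

\begin{proof}
Let $\mathbf X_t$ and $\mathbf c$ be obtained from $\bM_t$ and $(c_i)$ by adding up the coordinates $i\geq d$, and let $\mathbf S_t:=(\Xi(t),\mathbf X_t)\in\mathbb Z^{d+1}$. We have $\Xi(t)=S_t^{f_0}$ with $f_0(x,z)=z(x)$. The coordinates of $\mathbf X_t-\Xi(t)\mathbf c$ are of the form $S_t^{f_i}$, with $f_1,\dots,f_d$ centered. Let $\Sigma:=(\sigma(f_i,f_j))_{1\leq i,j\leq d}$. We write $\varphi_K$ for the centered Gaussian density with covariance $K$.

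\paragraph{Step 1: A conditional local limit theorem.}
Fix $L>0$ and put $N:=e^{\eta L}\Xi(t-L)$. For $x\leq L$, let $O_t(x)$ be the number of individuals alive at $t-x$ whose alleles appeared by time $t-L$. Given $\cG_{t-L}$, the mutant children of these individuals arrive as a Poisson process. Hence $\mathbf S_t$ is a known vector plus a compound Poisson vector with L\'evy measure
$$\nu_t:=bp\int_0^LO_t(x)\,\p(\mathbf S_x\in\cdot)\dif x.$$
Now
$$O_t(x)=Z_0(t-x)+\int_{\tau\leq t-L}z(t-x-\tau)\tilde\cN(\dif\tau,\dif z)+bp\int_L^t\Xi(t-s)\,\E Z(s-x)\dif s.$$
Since $\E Z(s)^2\leq2W_c(s)^2$, the first two terms are $O(e^{\eta't})$ in $L^2$. By \eqref{incr}, $e^{-\eta t}O_t(x)$ therefore converges in $L^2$, uniformly in $x\leq L$, to $\cE$ times the positive function $bp\int_L^\infty e^{-\eta s}\E Z(s-x)\dif s$. So there is a deterministic measure $\nu$ such that
$$\sum_v(1+|v|^2)\,|\nu_t(v)/N-\nu(v)|\longrightarrow0$$
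in probability on the survival event.

A tree of age $x\leq\min(a,L)$ consists, with positive probability, of the ancestral family alone, with any prescribed size. Thus $\nu$ charges the vectors $(i,e_{\min(i,d)})$, $1\leq i\leq d+1$, which generate $\mathbb Z^{d+1}$. In particular $\int vv^{\mathsf T}\nu(\dif v)$ is positive definite. Moreover, for some $\eps>0$ and with high probability on survival, the conditional characteristic function of $\mathbf S_t$ is bounded by $e^{-\eps N|\vartheta|^2}$ for $\vartheta\in[-\pi,\pi]^{d+1}$.

By Fourier inversion and Scheff\'e's lemma, the conditional law of $\mathbf S_t$ is then within $o(1)$, in $\ell^1(\mathbb Z^{d+1})$ and in probability on survival, of the Gaussian density with mean $\E[\mathbf S_t|\cG_{t-L}]$ and covariance $N\int vv^{\mathsf T}\nu(\dif v)$.

\paragraph{Step 2: Decoupling from the population size.}
Use the coordinates $(\Xi(t),\mathbf X_t-\Xi(t)\mathbf c)$. By \eqref{mart} and \eqref{incr}, this covariance becomes $N\Sigma^L$, with
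$$\Sigma^L_{ij}=bp\int_0^Le^{-\eta x}\,\E[Af_i(x,Z)Af_j(x,Z)]\dif x,\qquad0\leq i,j\leq d.$$
Let $L\to\infty$. The block $i,j\geq1$ increases to $\Sigma$, which is therefore positive definite. Next, $\Sigma^L_{00}\to\infty$ because $\E Af_0(x,Z)=\E\,\Xi(x)$. Splitting the integral at a large fixed point and using the Cauchy--Schwarz inequality beyond it, we get $\Sigma^L_{0i}/(\Sigma^L_{00})^{1/2}\to0$ for $i\geq1$. Finally, by \eqref{cond}, $N^{-1/2}\E[\mathbf X_t-\Xi(t)\mathbf c|\cG_{t-L}]\to0$ in probability on survival, as $t\to\infty$ and then $L\to\infty$.

In this double limit, the Gaussian density of Step 1, as a function of $(n,\bx)$, is thus close in $L^1$ to its first marginal times $\varphi_{N\Sigma}(\bx-n\mathbf c)$. The same holds in $\ell^1$, because for fixed $L$ the sums are Riemann sums with mesh $N^{-1/2}$. By Step 1 we may replace the first marginal by $\p(\Xi(t)=n|\cG_{t-L})$. We may then replace $N\Sigma$ by $n\Sigma$, because $\Xi(t)/N\to1$. On the extinction event, $\p(\Xi(t)>0|\cG_{t-L})=0$ for large $t$. All these $\ell^1$ distances are bounded, so taking expectations gives
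\begin{equation}\label{joint}
\sum_{n\geq1}\sum_\bx\big|\p(\Xi(t)=n,\mathbf X_t=\bx)-\p(\Xi(t)=n)\,\varphi_{n\Sigma}(\bx-n\mathbf c)\big|\longrightarrow0.
\end{equation}

\paragraph{Step 3: Summation over the population size.}
Let $k/W(t)$ stay in a compact subset of $(0,\infty)$, and let $y_d$ stay bounded. Keeping the terms $n=k/c+O(\sqrt k)$ and using \eqref{marg}, we have, uniformly,
$$\sum_{n\geq1}\p(\Xi(t)=n|\Xi(t)>0)\varphi_{n\Sigma}(\bx-n\mathbf c)\geq(1+o(1))\frac{e^{-k/(cW(t))}}{W(t)}\int_{\mathbb R}\varphi_{k\Sigma/c}(\bx-n\mathbf c)\dif n.$$
The map $\bx\mapsto(k,(x_i-k\pi_i)_{i<d})$ preserves volume and sends $\mathbf c$ to $(c,0)$. Hence the last integral is $1/c$ times a centered Gaussian density, evaluated at $(x_i-k\pi_i)_{i<d}$. Put $\bar e_i:=e_i-\pi_i\in\cH_d$, so that $x_i-k\pi_i=\sqrt k\langle y_d,\bar e_i\rangle$. Since $f_i-\pi_i\sum_{j\geq1}f_j=\bar e_i(z(x))\1{x\leq a}$, Lemma \ref{cov} shows that this density has covariance $k\langle\bar e_i,(I+T_d)\bar e_j\rangle$.

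Thus $I+T_d$ is positive definite, and the lower bound equals $(1+o(1))\Phi_t(\bx)\cR_d(\bx)$. The total mass of $\Phi_t\cR_d$ tends to $1$, and all but an arbitrarily small part of it lies on sets of the type considered. Together with \eqref{joint}, this proves the proposition.
\end{proof}

\subsection{Large families}
Until the end of Section \ref{sec_main}, we assume that $a<\infty$ or $qm\leq1$. We show that, given the small families, the large ones are almost independent.

\begin{prop}\label{tail}
We have $\displaystyle\lim_{d\to\infty}\limsup_{t\to\infty}\E_{Q_t}|\cL_t-\cL_t^d|=0$.
\end{prop}

The proof measures the effect of inserting one clone in the population, and then applies the Poincar\'e inequality for Poisson variables. For Poisson approximation through a discrete Fisher information see \cite{KHJ}, and through insertion (Papangelou) intensities see \cite{DV}. We need the following lemma, proved in the appendix.

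\begin{lem}\label{thr}
There are numbers $a_i\leq\min(a,Ci)$ such that, for all $i\geq1$,
$$\sup_{x\leq a_i}g_i(x)\leq Ce^{-i^{1/4}}\qquad\text{and}\qquad e^{-\eta a_i}\1{a_i<a}\leq Cc_ie^{-i^{1/4}}.$$
\end{lem}

\begin{proof}[Proof of Proposition \ref{tail}]
Fix $\delta\in(0,1/3)$. Constants may depend on $\delta$, but not on $t$, $d$ or $i$.

\paragraph{Step 1: Reduction to a Dirichlet form.}
Let $\underline\cE:=\inf_{s\leq t}\cE_s$ and $\chi:=\min(1,(\underline\cE/\delta-2)^+)$, and put $\bar P(\bn):=\E[\chi^2;\bM_t=\bn]$. On survival we have $\inf_{s\geq0}\cE_s>0$. Therefore $\|\p(\Xi(t)>0)P_t-\bar P\|_1\to0$ as $t\to\infty$ and then $\delta\to0$. With $\hat n:=(n_1+1)/c_1$, define for $i\geq2$
$$\mathcal D_i:=\sum_\bn\Big(\sqrt{(n_i+1)\bar P(\bn+e_i)}-\sqrt{c_i\hat n\,\bar P(\bn)}\Big)^2.$$

Let $\Pi$ be a product of Poisson laws with summable means $\lambda_i$. The Poincar\'e inequality \cite[Thm 18.7]{LP} states that $\operatorname{Var}_\Pi F\leq\sum_i\lambda_i\E_\Pi(F(\cdot+e_i)-F)^2$. Fix $n_1,\dots,n_{d-1}$ and apply it to the coordinates $i\geq d$, with $\lambda_i=c_i\hat n$ and $F=(\bar P/\Pi)^{1/2}$. The right-hand sides add up, over $n_1,\dots,n_{d-1}$, to $\sum_{i\geq d}\mathcal D_i$. Moreover $\E_\Pi|F^2-(\E_\Pi F)^2|\leq2(\E_\Pi F^2\operatorname{Var}_\Pi F)^{1/2}$. By the Cauchy--Schwarz inequality, the measure $P':=(\E_\Pi F)^2\,\Pi$ satisfies
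$$\|\bar P-P'\|_1\leq2\Big(\sum_{i\geq d}\mathcal D_i\Big)^{1/2}.$$

Let $\mathcal K$ be the Markov kernel that keeps $\bx$ and redraws the sizes $\geq d$ independently, with law $\pi$ conditioned on $\{i\geq d\}$. It is a contraction in $\ell^1$, it leaves $P'$ invariant, and $P_t\mathcal K=\cL_t^dQ_t$. It is therefore enough to prove, for each $\delta$, that
\begin{equation}\label{goal}
\lim_{d\to\infty}\limsup_{t\to\infty}\sum_{i\geq d}\mathcal D_i=0.
\end{equation}

\paragraph{Step 2: Insertion of a clone.}
For a path $z$, put $z^*:=\sup_{s\leq a}e^{-\eta s/4}z(s)\geq1$. Then $\E[(Z^*)^4]<\infty$. For $a<\infty$ this follows by comparison with a Yule process. For $qm\leq1$, the same comparison and Lemma \ref{scale} give $\E\sup_{[j,j+1]}Z^4\leq C\,\E Z(j)^4\leq C(1+j)^4$. Since $Z$ dies out in the latter case, we have in both cases
$$\eps_t:=\p(Z(t)>0)\1{t\leq a}+\int_{(t-a)^+}^te^{-\eta\tau}\,\E[(Z^*)^4;Z(t-\tau)>0]\dif\tau\longrightarrow0.$$

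Let $\Omega_i$ be the set of $\omega=(\tau,z)$ such that $(t-a)^+<\tau\leq t$, $z(t-\tau)=i$ and $z^*\leq\delta e^{\eta\tau/2}$. Put $c_i':=\int_{\Omega_i}e^{-\eta(t-\tau)}\dif\mu\leq c_i$. By Markov's inequality for $(Z^*)^4$,
\begin{equation}\label{bad}
\sum_i\E[M_t^i-\cN(\Omega_i)]\leq C\eps_t,\qquad e^{\eta t}\sum_i(c_i-c_i')\leq C\eps_t.
\end{equation}
Let $\chi_\omega$ be the value of $\chi$ after the point $\omega\in\Omega_i$ has been added to $\cN$. This addition increases $\underline\cE$ by at most $z^*e^{-\eta\tau}\leq\delta$. Hence $|\chi_\omega-\chi|\leq z^*e^{-\eta\tau}/\delta$, and $\chi_\omega>0$ forces $\underline\cE>\delta$.

By the likelihood formula for point processes \cite{Jacod}, given $Z_0$, the restriction of $\cN$ to $\{\tau\leq t\}$ has density
$$\prod_{0<\tau_j\leq t}\Xi(\tau_j-)\ \exp\Big(-bp\int_0^t(\Xi(s)-1)\dif s\Big)$$
with respect to the Poisson process with intensity $\mu$. On $\{\underline\cE>\delta\}$ this density is positive, and adding $\omega=(\tau,z)$ multiplies it by $\Xi(\tau-)\mathcal M_\omega$. Here $\mathcal M_\omega$ is the value at time $t$ of the stochastic exponential of the martingale
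$$\int_{(\tau,\,\cdot\,]}\frac{z((s-\tau)-)}{\Xi(s-)}\1{\Xi(s-)\geq\delta e^{\eta s}}\tilde\cN(\dif s),$$
where $\tilde\cN(\dif s)$ ignores the marks. Mecke's formula \cite[Thm 4.1]{LP} for the Poisson process now yields
\begin{equation}\label{mecke}
\E[\chi^2\cN(\Omega_i);\bM_t=\bn+e_i]=\E[\rho_i;\bM_t=\bn],\qquad\rho_i:=\int_{\Omega_i}\Xi(\tau)\mathcal M_\omega\chi_\omega^2\dif\mu.
\end{equation}

The predictable bracket of the martingale is at most $C(z^*)^2e^{-\eta\tau}$, which is bounded on $\Omega_i$. So $\E[\mathcal M_\omega|\cG_\tau]=1$ and $\operatorname{Var}(\mathcal M_\omega|\cG_\tau)\leq C(z^*)^2e^{-\eta\tau}$. With \eqref{incr}, this gives
\begin{equation}\label{delta}
\big\|\Xi(\tau)\mathcal M_\omega-e^{-\eta(t-\tau)}\Xi(t)\big\|_2\leq Cz^*e^{\eta\tau/2}.
\end{equation}

\paragraph{Step 3: Bound on the Dirichlet form.}
We have $(n_i+1)\bar P(\bn+e_i)=\E[\chi^2M_t^i;\bM_t=\bn+e_i]$. For nonnegative variables, $(\sqrt{\E U}-\sqrt{\E U'})^2\leq\E(\sqrt U-\sqrt{U'})^2$. Hence, by \eqref{bad} and \eqref{mecke},
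$$\sum_{i\geq d}\mathcal D_i\leq C\eps_t+2\sum_{i\geq d}\E\big(\sqrt{\rho_i}-\chi\sqrt{c_i\hat n}\big)^2,$$
where now $\hat n=(M_t^1+1)/c_1$. Put $\rho_i':=\int_{\Omega_i}\Xi(\tau)\mathcal M_\omega\dif\mu$. We pass through the five quantities
$$\sqrt{\rho_i},\qquad\chi\sqrt{\rho_i'},\qquad\chi\sqrt{\rho_i'+(c_i-c_i')\Xi(t)},\qquad\chi\sqrt{c_i\Xi(t)},\qquad\chi\sqrt{c_i\hat n},$$
and bound the mean squares of the four successive differences. Recall that $\Xi(t)\geq2\delta e^{\eta t}$ when $\chi>0$.
\begin{itemize}
\item By the triangle inequality, the first is at most $\E\int_{\Omega_i}\Xi(\tau)\mathcal M_\omega(\chi_\omega-\chi)^2\dif\mu$. Its sum over $i$ is at most $C\eps_t$.
\item The second is at most $(c_i-c_i')\E\,\Xi(t)$. By \eqref{bad}, its sum is at most $C\eps_t$.
\item The third is at most $Ce^{-\eta t}c_i^{-1}\|\rho_i'-c_i'\Xi(t)\|_2^2$. By \eqref{delta} and Minkowski's inequality, this is at most $C\beta_i$, where
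$$\beta_i:=\frac1{c_i}\Big(\int_0^ae^{-\eta x/2}\,\E[Z^*;Z(x)=i]\dif x\Big)^2.$$
\item The fourth is at most $Cc_ie^{-\eta t}\|\Xi(t)-\hat n\|_2^2$. By \eqref{cond} with $L=0$, this is at most $Cc_i$.
\end{itemize}
To bound $\beta_i$, split the integral at $a_i$. The Cauchy--Schwarz inequality, used twice, and Lemma \ref{thr} give
$$\beta_i\leq C\int_0^{a_i}\E[(Z^*)^2;Z(x)=i]\dif x+\frac C{c_i}e^{-\eta a_i}\1{a_i<a}\leq C\,i\,e^{-i^{1/4}/2}.$$
Thus $\sum_{i\geq d}\mathcal D_i\leq C\eps_t+C\sum_{i\geq d}(\beta_i+c_i)$, and \eqref{goal} follows.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem \ref{main}]
We first study $T$. Let $\mathbb L$ be the $L^2$ space of the measure $c^{-1}bp\,e^{-\eta x}\dif x\,\p(Z\in\dif z)$. The map $\mathsf J\phi:=\phi(z(x))\1{x\leq a}$ is an isometry from $\ell^2(\pi)$ into $\mathbb L$. The map $\mathsf G\phi:=e^{-\eta x/2}g_\phi$ is bounded from $\ell^2(\pi)$ to $L^2(\mathbb R_+)$, by Jensen's inequality. By Lemma \ref{thr},
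$$\|\mathsf Ge_i\|^2\leq c_i\sup_{x\leq a_i}g_i(x)+Ce^{-\eta a_i}\1{a_i<a}\leq C\pi_ie^{-i^{1/4}}.$$
So $\sum_i\|\mathsf Ge_i\|/\|e_i\|<\infty$, and $\mathsf G$ is trace class.

For bounded $\phi\in\cH$, put $\mathsf V\phi:=z\star(g_\phi+pW'\star g_\phi)\in\mathbb L$. By \eqref{V2},
$$c\|\mathsf V\phi\|^2=2\iint\mathsf G\phi(x)\,e^{-\eta(x-s)/2}u(x-s)\,\mathsf G\phi(s)\dif x\dif s\leq C\|\mathsf G\phi\|^2,$$
because $e^{-\eta x/2}u(x)$ is integrable on $\mathbb R$. Hence $\mathsf V$ extends to a trace class operator on $\cH$. It is still given by the same formula, since $\phi\mapsto g_\phi$ is continuous into $L^2_{\rm loc}$. Lemma \ref{cov} says that $I+T=(\mathsf J+\mathsf V)^*(\mathsf J+\mathsf V)$ on $\cH$. So $T$ is trace class and $I+T\geq0$.

Suppose that $(\mathsf J+\mathsf V)\phi=0$. Integrating in $z$ gives $g_\phi+pW'\star g_\phi=0$, by the identity $bp\,\E Af=h^f$. Then $\mathsf V\phi=0$, hence $\mathsf J\phi=0$ and $\phi=0$. As $T$ is compact, $I+T$ is invertible.

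The spaces $\cH_d$ increase and their union is dense. Therefore $T_d\to T$ and $T_d(I+T_d)^{-1}\to T(I+T)^{-1}$ in trace norm, and the determinants converge. Under $Q_t$ we have $\E\langle y,\phi\rangle^2\leq\|\phi\|^2$ for $\phi\in\cH$. So $\E_{Q_t}|\langle y,Ky\rangle|$ is at most the trace norm of $K$, for any self-adjoint $K$. It follows that $\log\cR$ is bounded in $L^1(Q_t)$, and that $\log\cR_d\to\log\cR$ in $L^1(Q_t)$, uniformly in $t$.

Combining this with Propositions \ref{LLT} and \ref{tail}, we get $\cL_t/\cR\to1$ in $Q_t$-probability. In particular $\log\cL_t$ is tight under $Q_t$, so $P_t(A_t)\to0$ implies $Q_t(A_t)\to0$. Conversely, for all $d$ and all $K>0$,
$$P_t(A_t)\leq\E_{Q_t}|\cL_t-\cL_t^d|+KQ_t(A_t)+P_t(\cL_t^d>K),$$
and $\cL_t^d$ is tight under $P_t$. So $Q_t(A_t)\to0$ implies $P_t(A_t)\to0$. Hence $\cL_t/\cR\to1$ in $P_t$-probability as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{large}]
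By the two propositions, for $d$ and then $K$ large, $\min(\cR_d,K)$ approximates $\cL_t$ in $L^1(Q_t)$ as $t\to\infty$. This is a bounded continuous function of $y_d$. Under $Q_t$, given $\mathsf E$ and $(n_i,i\geq d_t)$, the other counts are independent Poisson variables. Moreover $\sum_{i\geq d_t}(n_i-c_iW(t)\mathsf E)=o(\sqrt{W(t)})$ in probability. So the conditional law of $y_d$ converges in probability to the standard Gaussian law on $\cH_d$. It follows that $\E_{Q_t}[\cL_t|n_i,i\geq d_t]$ is close in $L^1$ to a constant, and hence tends to $1$. This is the first claim.

For the second, the fraction is the $Q_t$-probability of the event considered. For bounded $d$, both probabilities tend to $0$.
\end{proof}

\section{Asymptotic behavior when the clonal process is supercritical}\label{sec_super}
We now assume that $a=\infty$ and $qm>1$, and we put $\alpha:=\eta/\eta_c>1$. Call \emph{Gibbs law} any probability of the product form
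$$Q'(\bn)=v\Big(\sum_in_i,\sum_iin_i\Big)\prod_i\frac{\lambda_i^{n_i}}{n_i!},$$
with arbitrary $v\geq0$ and $\lambda_i>0$ (see \cite{Pitman}). Examples are the laws of Ewens and Ewens--Pitman, and $Q_t$.

\begin{thm}\label{super}
Suppose that $a=\infty$ and $(1-p)m>1$.
\begin{enumerate}
\item[\rm(i)] For any Gibbs laws $Q_t'$, the total variation distance between $P_t$ and $Q_t'$ tends to $1$. In particular, $\cL_t\to\infty$ in $P_t$-probability.
\item[\rm(ii)] We have $\displaystyle\lim_{K\to\infty}\liminf_{t\to\infty}P_t\big(\{\bn:\ Q_t(\bn)\leq P_t(\bn)\leq e^{Kt}Q_t(\bn)\}\big)=1$.
\end{enumerate}
\end{thm}

The factor $e^{Kt}$ is small compared with $1/Q_t(\bn)$. Indeed, we show below that $\pi_i\asymp i^{-1-\alpha}$. Now $Q_t(\bn)$ is at most $C\sqrt k$ times a product of Poisson probabilities with means $k\pi_i$, and each factor with $k\pi_i\geq1$ is at most $1/2$. So $-\log Q_t(\bn)$ is at least of order $k^{1/(1+\alpha)}$, whereas the error on the log-likelihood in (ii) is $O(\log k)$.

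Point (i) is in the spirit of the Feldman--H\'ajek dichotomy for Gaussian measures. It comes from the following lemma, which we prove after the theorem.

\begin{lem}\label{notHS}
The operator $T$ is bounded on $\cH$, but it is not Hilbert--Schmidt.
\end{lem}

\begin{proof}[Proof of Theorem \ref{super}]\quad
\paragraph{Step 1: Proof of (i).}
We show that the affinity $\sum\sqrt{P_tQ_t'}$ tends to $0$. Fix $d\geq4$. The affinity can only increase when we pass to the laws of $\bx$. By Proposition \ref{LLT}, we may then replace $P_t^d$ by $\Phi_t\cR_d$.

Call \emph{fiber} a level set of $(\sum_{i<d}x_i,\sum_{i<d}ix_i,x_d)$. In the variable $y_d$, a fiber is part of a lattice of mesh $k^{-1/2}$, parallel to a fixed subspace $\cH'$ of codimension $2$ in $\cH_d$. Up to an arbitrarily small error, we need only consider fibers with $k\to\infty$ that meet a fixed bounded set. On such a fiber, $\Phi_t\cR_d$ is proportional to a Gaussian density with bounded mean. Its covariance $\Sigma'$ is the conditional covariance on $\cH'$ of a Gaussian vector with covariance $I+T_d$.

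On the same fiber, the law of $\bx$ under $Q_t'$ is proportional to $\prod_{i<d}\lambda_i^{x_i}/x_i!$. By Stirling's formula, it is thus proportional to
$$\exp\big(\langle\ell,y_d\rangle-\|y_d\|^2/2+o(1)\big)$$
for some $\ell\in\cH'$, where the $o(1)$ is uniform on bounded sets and does not depend on $\ell$. Along any sequence of such fibers, we may assume that either $\|\ell\|\to\infty$ or $\ell$ converges. In the first case, each bounded set has negligible mass compared with a fixed large translate of it in the direction of $\ell$. So the affinity of the two conditional laws tends to $0$. In the second case, its upper limit is at most the affinity of two Gaussian laws on $\cH'$ with covariances $\Sigma'$ and $I$. Whatever their means, this is at most
$$A_d:=\prod_s\Big(\frac{2\sqrt s}{1+s}\Big)^{1/2},$$
where $s$ ranges over the eigenvalues of $\Sigma'$. Summing over the fibers with the Cauchy--Schwarz inequality gives $\limsup_t\sum\sqrt{P_tQ_t'}\leq A_d$.

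The operator $\Sigma'$, extended by $0$ to $\cH_d$, lies between $0$ and $I+T_d$ and differs from the latter by an operator of rank at most $2$. By Lemma \ref{notHS}, its eigenvalues stay bounded and $\sum_s(s-1)^2\to\infty$ as $d\to\infty$. Hence $A_d\to0$. The last assertion of (i) follows from $P_t(\cL_t\leq K)\leq\sqrt K\sum\sqrt{P_tQ_t}$.

\paragraph{Step 2: Comparison with a Poisson process.}
For $v>0$, let $\mathbb Q_v$ be the law under which $\cN$ is a Poisson process with intensity $ve^{\eta\tau}\mu(\dif\tau,\dif z)$, independent of $Z_0$. The logarithm of the density of $\p$ with respect to $\mathbb Q_v$ on $\cG_t$ is
\begin{align*}
\ell_t(v)&=\sum_{0<\tau_j\leq t}\log\frac{\cE_{\tau_j-}}v-bp\int_0^t(\cE_s-v)e^{\eta s}\dif s\\
&\leq\frac1v\int_0^t(\cE_{s-}-v)\tilde\cN(\dif s)+\frac{bp}v\int_0^t(\cE_s-v)^2e^{\eta s}\dif s,
\end{align*}
where we used $\log x\leq x-1$.

We claim that both integrals are $O(t)$ in probability, uniformly for $v\in J_t:=[\cE_t,\cE_t+e^{-\eta t}]$. For the second one this follows from \eqref{incr}. In the first one, write $\cE_{s-}-v=(\cE_{s-}-\cE_j)+(\cE_j-v)$ for $s\in(j,j+1]$. The first terms form a martingale whose bracket is $O(t)$ in probability, by \eqref{incr} and since $\sup_s\cE_s<\infty$. The second terms contribute at most
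$$\sum_{0\leq j<t}\big(|\cE_j-\cE_t|+e^{-\eta t}\big)\,\big|\tilde\cN((j,\min(j+1,t)])\big|.$$
This has mean $O(t)$, by \eqref{incr} and the Cauchy--Schwarz inequality.

Consequently, given $\Xi(t)>0$, the event
$$E_t:=\{J_t\subset[1/K,K]\text{ and }\ell_t(v)\leq K^2t\text{ for all }v\in J_t\}$$
has probability tending to $1$ as $t\to\infty$ and then $K\to\infty$. On $E_t$ we have $Z_0(t)\leq Ke^{\eta t}$. Since $J_t$ has length $e^{-\eta t}$, Fubini's theorem gives
$$\p(E_t,\bM_t=\bn)\leq e^{(\eta+K^2)t}\int_0^K\mathbb Q_v(\bM_t=\bn,\ Z_0(t)\leq Ke^{\eta t})\dif v.$$

\paragraph{Step 3: Proof of (ii).}
Under $\mathbb Q_v$, the numbers of non-ancestral families of each size are independent Poisson variables. Their means are at most $ve^{\eta t}c_i$, and the total deficit is at most $Cv$. Moreover $W(t)\asymp e^{\eta t}$. By the mixed Poisson description of $Q_t$, the last integral is therefore at most
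$$C_K\Big(Q_t(\bn)+\sum_{i\leq Ke^{\eta t}}\p(Z(t)=i)\,Q_t(\bn-e_i)\Big).$$
By \eqref{Q}, $Q_t(\bn-e_i)\leq CQ_t(\bn)\,n_i/(kc_i)$. Also $\p(Z(t)=i)\leq B(t)^{i-1}$ and $w_i\geq e^{-\eta t}B(t)^i$, so $\p(Z(t)=i)/c_i\leq Cie^{\eta t}$ for $t\geq1$. We obtain $\p(E_t,\bM_t=\bn)\leq e^{K't}Q_t(\bn)$ for some $K'$, all $\bn$ and all large $t$.

The set of $\bn$ such that $\p(E_t|\bM_t=\bn)<1/2$ has $P_t$-probability at most $2\p(E_t^c|\Xi(t)>0)$. Outside this set, $P_t(\bn)\leq Ce^{K't}Q_t(\bn)$. The lower bound in (ii) follows from (i).
\end{proof}

\begin{proof}[Proof of Lemma \ref{notHS}]
Let $x_i:=(\log i)/\eta_c$, so that $i/W_c(x)\asymp e^{-\eta_c(x-x_i)}$. For $\eps$ small enough,
\begin{equation}\label{omega}
g_i(x)+\frac{B(x)^{i-1}}{W_c(x)}\leq\frac Ci\,\omega(x-x_i),\qquad\omega(s):=e^{-\eta_cs}\exp(-\eps e^{-\eta_cs}).
\end{equation}
The function $(1+|s|)\max(1,e^{-\eta s})\omega(s)$ is bounded and integrable on $\mathbb R$. From \eqref{omega}, and from $w_i\geq e^{-\eta x}B(x)^i$ at $x=x_i+1$, we get $c_i\asymp i^{-1-\alpha}$.

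By Lemma \ref{scale} and \eqref{omega}, $|r_j(x)|+|h_j(x)|\leq Cj^{-1}\min(1,e^{\eta(x-x_j)})$. Since $W_c(x-s)W_c(s)\leq CW_c(x)$, it follows that
$$W_c(x)|D_j(x)|\leq\frac Cj\big(1+(x-x_j)^+\big)\min(1,e^{\eta(x-x_j)}).$$
We insert these bounds in the definition of $\gamma_{ij}$, and we use
$$e^{-\eta\max(x,x_j)}\leq e^{-\eta\max(x_i,x_j)}\max(1,e^{-\eta(x-x_i)}).$$
This gives
\begin{equation}\label{entry}
|\Gamma_{ij}|\leq\frac C{ij}\,\frac{1+|\log(i/j)|}{\max(i,j)^\alpha}.
\end{equation}
As $\alpha>1$, the symmetric matrix $\tilde T_{ij}:=\Gamma_{ij}/\sqrt{c_ic_j}$ has bounded absolute row sums, so it is bounded on $\ell^2$. In the orthonormal basis $(e_i/\sqrt{\pi_i})$, $T$ is the compression of $\tilde T$ to a hyperplane. It remains to see that $\sum\tilde T_{ij}^2=\infty$.

For this we compute $\sum_jj\Gamma_{ij}$. We have $\sum_jjB^{j-1}=W_c^2$ and $\sum_jjg_j=\theta W_c'$. By \eqref{ident},
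$$\sum_jjc_j=1,\qquad\sum_jjr_j=-W_c-u,\qquad\sum_jjh_j=-p\dot u.$$
Hence $W_c\sum_jjD_j=-W_c+O(1+x)$. Using \eqref{omega} and $B^{i-1}=B^i+B^{i-1}/W_c$, we obtain for $i\geq2$
$$\sum_jj\gamma_{ij}=-ic_i+\intpos e^{-\eta x}g_iW_c\dif x+O(i^{-1-\alpha}\log i).$$
On the other hand, by \eqref{ident} and an integration by parts,
$$\sum_jj\gamma_{ji}=\theta\intpos e^{-\eta x}\Big(\eta W_cr_i-\frac{W_ch_i}p-W_c'r_i\Big)\dif x=\theta r_i(0)-\intpos e^{-\eta x}g_iW_c\dif x,$$
and $r_i(0)=-c_i/\psi'(\eta)$. Adding the two formulas, we find
$$\sum_jj\Gamma_{ij}\sim-ic_i\qquad(i\to\infty),$$
where $ic_i\asymp i^{-\alpha}$. By \eqref{entry}, if $K$ is large, the indices $j\notin[i/K,Ki]$ contribute at most $ic_i/2$ in absolute value. Hence $\sum_{i/K\leq j\leq Ki}|\tilde T_{ij}|$ is bounded away from $0$ for large $i$. By the Cauchy--Schwarz inequality, $\sum_j\tilde T_{ij}^2\geq1/(Ci)$, which is not summable.
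\end{proof}

\appendix
\section{Estimates on the scale functions}
\subsection{Proof of Lemma \ref{scale}}
Let $\kappa\geq0$ satisfy $\int\kappa\leq1$ and $\sum_j\sup_{[j,j+1]}\kappa<\infty$. Its renewal measure gives bounded mass to intervals of length $1$, so $\sum_{n\geq1}\kappa^{\star n}$ is bounded.

Take first $\kappa(x):=\int_{(x,\infty)}e^{-\eta(r-x)}\Lambda(\dif r)$. Its integral is at most $1$ because $\psi(\eta)=0$. The second condition holds because $\kappa\leq b$ and $e^{-\eta x}\kappa(x)$ is nonincreasing. The Laplace transform of $\kappa$ is $1-\psi(\lambda)/(\lambda-\eta)$, and that of $v:=W'-\eta W$ is $(\lambda-\eta)/\psi(\lambda)-1$. Hence $v=\sum_{n\geq1}\kappa^{\star n}$ is bounded. Letting $\lambda\downarrow\eta$ gives $1+\intpos e^{-\eta s}v(s)\dif s=1/\psi'(\eta)$. Thus, for $x\geq0$,
$$u(x)=\int_x^\infty e^{\eta(x-s)}v(s)\dif s,\qquad\dot u(x)=\eta u(x)-v(x),$$
and both are bounded. For $x<0$ the bound is immediate.

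If $qm\leq1$, take $\kappa:=q\bar\Lambda$. Laplace transforms show that $W_c'=\sum_{n\geq1}\kappa^{\star n}$, which is bounded. If $qm>1$, the first part, applied to the clonal tree, gives $W_c(x)=e^{\eta_cx}/\psi_c'(\eta_c)+O(1)$. Finally $\eta_c<\eta$ because $\psi_c(\eta)=p\eta>0$.

\subsection{Proof of Lemma \ref{thr}}
We always have $g_i\leq bpB^{i-1}$. If $a<\infty$, it is therefore enough to take $a_i:=a$.

Let $a=\infty$ and $qm\leq1$. We need only consider large $i$. For all $x$,
\begin{equation}\label{cilow}
c_i\geq\frac\theta i\,e^{-\eta x}B(x)^i.
\end{equation}
Taking $x=1$ gives $c_i\geq e^{-C_0i}$ for some $C_0$. Put
$$a_i:=\min\Big(\frac{(C_0+1)i}\eta,\ \inf\{x:W_c(x)\geq i^{3/4}\}\Big).$$
For $x\leq a_i$ we have $B(x)^{i-1}\leq(1-i^{-3/4})^{i-1}\leq Ce^{-i^{1/4}}$, which is the first bound.

If $a_i=(C_0+1)i/\eta$, then $e^{-\eta a_i}\leq c_ie^{-i}$. Otherwise $W_c(a_i)=i^{3/4}$, and we choose $x$ such that $W_c(x)=i^{3/4}/2$. Since $W_c'$ is bounded, $a_i-x\geq i^{3/4}/C$. Moreover $B(x)^i\geq e^{-3i^{1/4}}$. By \eqref{cilow},
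$$\frac{e^{-\eta a_i}}{c_i}\leq\frac i\theta\exp\big(3i^{1/4}-\eta\,i^{3/4}/C\big),$$
which gives the second bound.

\end{document}
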